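\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\dv}{\operatorname{div}}

\title{Canonical Maps of Every Degree on Smooth Varieties of General Type in Dimension at Least Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the canonical map of smooth projective varieties with ample canonical bundle. In dimensions two and three its degree is bounded, by theorems of Beauville and Hacon. We prove that in each dimension $n\geq 4$ every positive integer occurs as its degree. Using smooth $\Z_2^5$-covers, we show that the degree remains unbounded on regular fourfolds of arbitrarily large geometric genus. Finally, for each $n\geq 4$ and $0<k<n$, we construct examples whose canonical image is $\PP^k$ and whose canonical fibers have arbitrarily large geometric genus. These results give a negative answer to both parts of a question of M.~Chen and Z.~Jiang on Gorenstein minimal $n$-folds.
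\end{abstract}
\maketitle

\section{Introduction}

One of the main uses of the geography of varieties of general type is to control the canonical map. For surfaces and for Gorenstein minimal threefolds, the Miyaoka--Yau inequality leads to absolute bounds on the degree and on the fibers of this map. Some restriction on singularities is needed. Hacon \cite{Ha} found terminal threefolds of index two with unbounded canonical degree. More recently, Gallardo and Mukherjee \cite{GM} classified the flat pluricanonical $\Z_2^s$-covers of weighted projective threefolds and produced singular, non-flat ones for arbitrarily large $s$. It has remained open whether smoothness, or the Gorenstein condition, gives a bound for minimal varieties of dimension at least four; see \cite[Question 2.6]{CJ} and \cite{DG2}.

We work with the most restrictive class, that of smooth projective varieties with ample canonical bundle, and we call them \emph{canonically polarized}. For such varieties of dimension $n\geq 4$ we answer three questions.
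\begin{enumerate}
\item[(i)] Which integers occur as the degree of the canonical map?
\item[(ii)] Is there a bound if the variety is regular, or if its geometric genus is large?
\item[(iii)] When the canonical map is not generically finite, are its fibers bounded?
\end{enumerate}
The next three subsections state the answers and compare them with earlier work.

\subsection{The degree of the canonical map}
Let $\varphi_X$ be the canonical map of $X$, and suppose that it is generically finite. For surfaces, Beauville \cite{Be} proved that $\deg\varphi_X\leq 36$. For Gorenstein minimal threefolds, Hacon \cite{Ha} proved that $\deg\varphi_X\leq 576$, answering a question of M.~Chen \cite{Ch}. Du and Gao \cite{DG1} lowered this to $360$, and Frapporti and Gleissner \cite{FG} gave examples of degree $96$. For $n\geq 4$, Du and Gao \cite{DG2} obtained a bound when $X$ is smooth and $\varphi_X$ is a finite abelian cover of $\PP^n$. Chen and Jiang asked whether there is a bound for all Gorenstein minimal $n$-folds \cite[Question 2.6(1)]{CJ}. Our main result shows that the degree is subject to no restriction at all.

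\begin{theorem}\label{thm:degree}
For all $n\geq 4$ and $d\geq 1$ there is a canonically polarized $n$-fold whose canonical map is generically finite of degree exactly $d$.

More precisely, there is a canonically polarized fourfold $X_1$ with birational canonical map that has, for every $d\geq 1$, a connected \'etale $\Z_d$-cover $X_d\to X_1$ with
\[
p_g(X_d)=8,\qquad K_{X_d}^4=2304\,d,\qquad \deg\varphi_{X_d}=d .
\]
\end{theorem}

By the bounds above, four is the smallest dimension in which this can happen. The statement is also special to the first canonical map: for $m\geq 2$, Wang \cite{Wa} shows that the degree of a generically finite $m$-canonical map is bounded in terms of $m$ and $n$.

The proof occupies Section \ref{sec:degree}. The fourfold $X_d$ is a quotient $(S_d\times T)/\Z_3$ of a product of two surfaces, chosen as follows.
\begin{enumerate}
\item The group acts freely on $T$, so the quotient is smooth with ample canonical bundle.
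\item The surface $T$ has no invariant $2$-form, so the invariant $2$-forms of $S_d$ contribute nothing to $p_g(X_d)$.
\item The surfaces $S_d$ are \'etale covers of $S_1$, and all of their new $2$-forms are invariant.
\end{enumerate}
The first two conditions cannot both hold on a curve, which is why the construction starts in dimension four.

Several ingredients have earlier sources. Raising the canonical degree by \'etale covers that do not change $p_g$ is the method of \cite{Ha}; see also \cite{CJ}. The quotient $T/\Z_3$ is one of the surfaces with $p_g=0$ of Bauer and Catanese \cite{BC}. The surface $S_1$ carries a family of \'etale triple covers of hyperelliptic curves with constant Prym variety, of the kind studied by Ries \cite{Ri} and by Albano and Pirola \cite{AP}. Constant Prym varieties were used for canonical maps of surfaces by Beauville and by Ciliberto, Pardini and Tovena; see \cite{CPT}. We prove directly every property of $S_d$ and $T$ that we use.

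\subsection{Regular fourfolds of large geometric genus}
In low dimension the bounds improve when $p_g$ is large. Xiao \cite{Xi} proved that $\deg\varphi_X\leq 8$ for surfaces with $p_g>132$. Cai \cite{Ca} proved that $\deg\varphi_X\leq 72$ for Gorenstein minimal threefolds with large $p_g$, and Du and Hu \cite{DH} recently showed that $p_g>243$ suffices. The fourfolds of Theorem \ref{thm:degree} are irregular and have small geometric genus. Neither feature is needed for unboundedness.

\begin{theorem}\label{thm:regular}
For all $N\geq 2$ and $b\geq 4$ there is a canonically polarized fourfold $X$ with
\[
q(X)=0,\qquad p_g(X)=3b,\qquad \deg\varphi_X=16N .
\]
It is a $\Z_2^5$-cover of $A\times\PP^1\times\PP^1$ for a K3 surface $A$.
\end{theorem}

These covers are constructed in Section \ref{sec:covers}. They are modeled on the singular threefold $(C_1\times C_2\times C_3)/\Z_2$ of Ein and Lazarsfeld \cite{EL}. The third curve is replaced by an \'etale double cover of another surface from the list in \cite{BC}, and this removes the singularities.

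\subsection{Fibers of the canonical map}
When $p_g\geq 2$ and $\varphi_X$ is not generically finite, the components of its general fiber have bounded geometric genus for surfaces \cite{Be} and for Gorenstein minimal threefolds \cite{CH}. Chen and Jiang \cite{CJ} showed that this fails for arbitrary varieties of general type of dimension at least three. They asked whether it holds for Gorenstein minimal $n$-folds with $n\geq 4$ \cite[Question 2.6(2)]{CJ}. In Section \ref{sec:fibers} we show that it fails for every dimension of the canonical image.

\begin{theorem}\label{thm:fibers}
Let $n\geq 4$ and $1\leq k\leq n$. There are a constant $c>0$ and, for every odd $N\geq 1$, a canonically polarized $n$-fold $W_N$ with $p_g(W_N)=k+1$ and dominant canonical map $W_N\dashrightarrow\PP^k$, such that:
\begin{itemize}
\item[(i)] if $k=n$, then $\deg\varphi_{W_N}\geq N$;
\item[(ii)] if $k<n$, then $p_g(\Phi)\geq N/c$ for a smooth model $\Phi$ of any irreducible component of a general fiber of $\varphi_{W_N}$.
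\end{itemize}
\end{theorem}

The canonical systems in all three theorems have base points. We do not decide whether the degree is bounded when $|K_X|$ is base point free; see Remark \ref{rem:base}.

\subsection{Notation}
We work over $\C$, and varieties are irreducible. We write $\zeta=e^{2\pi i/3}$. If $X$ is smooth and projective with $p_g(X)>0$, then $F(X)\subset\C(X)$ denotes the subfield generated by the ratios of canonical forms. It is the function field of the canonical image, so $\deg\varphi_X=[\C(X):F(X)]$ when $\varphi_X$ is generically finite.

\section{Preliminaries}

\subsection{Abelian covers}\label{sec:abelian}
We use the following facts from Pardini \cite{Pa}; they are also collected in \cite[\S 3.2]{MP}. Let $Y$ be smooth and projective, and let $f\colon X\to Y$ be an abelian cover with group $G$ and $X$ normal. Suppose that the branch divisor has simple normal crossings. Then the stabilizer of a point over $y\in Y$ is the sum of the inertia groups of the branch components through $y$. If this sum is direct, then $X$ is smooth over $y$ \cite[Prop.~3.1]{Pa}.

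Now let $G=\Z_2^s$. Let $D_g$, for $g\neq 0$, be effective divisors such that $D=\sum_g D_g$ is reduced, and put $D_\chi=\sum_{\chi(g)=-1}D_g$ for $\chi\in G^*$. Suppose that the $g$ with $D_g\neq 0$ generate $G$. Any choice of line bundles $L_\chi$ with $L_\chi^{2}\cong\OO_Y(D_\chi)$, for $\chi$ in a basis of $G^*$, determines a connected normal $G$-cover in which $D_g$ has inertia group $\langle g\rangle$ \cite[Prop.~2.1]{Pa}. It satisfies
\begin{equation}\label{eq:relations}
f_*\OO_X=\bigoplus_{\chi\in G^*}L_\chi^{-1},\qquad
L_{\chi\chi'}\cong L_\chi\otimes L_{\chi'}\Big(-\sum_{\chi(g)=\chi'(g)=-1}D_g\Big).
\end{equation}
If $X$ is smooth, then
\begin{equation}\label{eq:canonical}
2K_X\sim f^*(2K_Y+D),\qquad H^0(X,K_X)=\bigoplus_{\chi\in G^*}H^0(Y,\omega_Y\otimes L_\chi),
\end{equation}
and $G$ acts on the summand indexed by $\chi$ through $\chi$. The form $s$ that corresponds to $\theta\in H^0(Y,\omega_Y\otimes L_\chi)$ satisfies
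\begin{equation}\label{eq:divisor}
2\dv(s)=f^*\big(2\dv(\theta)+D-D_\chi\big).
\end{equation}

\subsection{Quotients of products}

\begin{lemma}\label{lem:product}
Let a finite cyclic group $\langle\gamma\rangle$ act on canonically polarized varieties $S$ and $T$, and suppose that it acts freely on $T$. Then the diagonal quotient $X=(S\times T)/\langle\gamma\rangle$ is canonically polarized, and
\[
H^0(X,K_X)=\bigoplus_{\lambda}H^0(S,K_S)_{\lambda}\otimes H^0(T,K_T)_{\lambda^{-1}},
\]
where the subscripts denote eigenspaces of $\gamma^*$.
\end{lemma}
\begin{proof}
The map $S\times T\to X$ is \'etale. So $X$ is smooth, $K_X$ is ample, and $H^0(X,K_X)$ is the invariant part of $H^0(S,K_S)\otimes H^0(T,K_T)$.
\end{proof}

The next lemma will give birationality of the canonical map of such a quotient.

\begin{lemma}\label{lem:fields}
Let $S$ and $T$ be varieties. Suppose that $\C(S)=k(w)$ and $\C(T)=k'(w')$, where $k$ and $k'$ are subfields containing $\C$, and $w$ and $w'$ are nonzero and algebraic over $k$ and $k'$ respectively. Let $\Lambda$ be the set of $\lambda\in\C^*$ such that $w\mapsto\lambda w$ defines a $k$-automorphism of $\C(S)$. Then
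\[
[\C(S\times T):kk'(ww')]\leq|\Lambda| .
\]
\end{lemma}
\begin{proof}
The degree is the number of embeddings $\tau$ of $\C(S\times T)$ into its algebraic closure that fix $k$, $k'$ and $ww'$. For such a $\tau$, the element
\[
\lambda=\tau(w)/w=w'/\tau(w')
\]
is algebraic over $k$ and over $k'$. These two fields are algebraically independent over $\C$, so $\lambda\in\C^*$. Hence $\tau$ restricts to an automorphism of $k(w)$, and $\lambda\in\Lambda$. Finally, $\lambda$ determines $\tau$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}\label{sec:degree}

We define the surface $S=S_1$ in Section \ref{sec:S} and compute its non-invariant $2$-forms in Section \ref{sec:forms}. The surface $T$ is constructed in Section \ref{sec:T}, and the two are combined in Section \ref{sec:proofA}.

\subsection{Setup and notation}\label{sec:S}
Let $C$ be the genus two curve $y^2=t^6+1$ and let $E'$ be the elliptic curve $y^2=x^3+1$. The double cover $\pi\colon C\to E'$ given by $\pi(t,y)=(t^2,y)$ carries the hyperelliptic involution to $-1$. Consider the morphisms
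\[
C^3\xrightarrow{\ \sigma\ }\Pic^3(C)\xrightarrow{\ \nu\ }E',\qquad
\sigma(p_1,p_2,p_3)=[p_1+p_2+p_3],\qquad \nu\sigma=\sum_i\pi(p_i).
\]
The fibers of $\nu$ are connected curves of genus one, because $\pi$ does not factor through an isogeny of degree greater than one. Choose a general point $e\in E'$ and put
\[
E=\nu^{-1}(e),\qquad S=\sigma^{-1}(E)=\Big\{(p_1,p_2,p_3)\in C^3\ \Big|\ \sum_i\pi(p_i)=e\Big\}.
\]
The cyclic permutation $\gamma(p_1,p_2,p_3)=(p_2,p_3,p_1)$ acts on $S$ and preserves each fiber of $\sigma\colon S\to E$. Since $e$ is general, $E$ meets any given dense open subset of $\Pic^3(C)$. So a general fiber of $S\to E$ may be treated as a general fiber of $C^3\to\Pic^3(C)$.

\begin{lemma}\label{lem:S}
The surface $S$ is canonically polarized, with $K_S^2=48$ and $\chi(\omega_S)=6$. A general fiber $\Gamma$ of $\sigma$ is an irreducible curve of genus $7$ on which $\gamma$ acts freely.
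\end{lemma}
\begin{proof}
Every line bundle $L$ of degree three on $C$ has $h^0(L)=2$, so every fiber of $\sigma$ has dimension one. A general $L$ is not of the form $K_C+p$ or $3p$. The pencil $|L|$ then defines a triple cover $C\to\PP^1$ with eight simple branch points, whose monodromy group is the full symmetric group. The smooth curve $\Gamma=\sigma^{-1}(L)$ is its Galois closure. Hence $\Gamma$ is irreducible and $2g(\Gamma)-2=-12+8\cdot 3=12$. It contains no point $(p,p,p)$, so $\gamma$ acts freely on it.

By generic smoothness $S$ is smooth. Each component of $S$ dominates $E$, so $S$ is irreducible. The normal bundle of $S$ in $C^3$ is trivial. Therefore $K_S=K_{C^3}|_S$ is ample and $c_2(S)=c_2(C^3)|_S$. Let $K_i$ be the pullback of $K_C$ from the $i$-th factor. For $i\neq j$ we have $K_i\cdot K_j\cdot S=4\deg\pi=8$. Thus $K_S^2=48$ and $c_2(S)=24$, and Noether's formula gives $\chi(\omega_S)=6$.
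\end{proof}

Write $\sigma_*\omega_S=\mathcal F_0\oplus\mathcal F_1\oplus\mathcal F_2$, where $\gamma^*$ acts on $\mathcal F_j$ by $\zeta^j$.

\begin{lemma}\label{lem:degzero}
The vector bundles $\mathcal F_1$ and $\mathcal F_2$ on $E$ have rank two and degree zero.
\end{lemma}
\begin{proof}
The map $\Gamma\to\Gamma/\langle\gamma\rangle$ is an \'etale cover of a curve of genus three. So the two nontrivial eigenspaces of $H^0(\Gamma,K_\Gamma)$ have dimension two, which gives the rank.

The fixed points of $\gamma$ on $S$ are the points $(p,p,p)$ with $3\pi(p)=e$. There are $18$ of them. At each one, $d\gamma$ has eigenvalues $1,\zeta,\zeta^2$ on the tangent space of $C^3$ and acts trivially on the normal space of $S$. Its eigenvalues on the tangent space of $S$ are therefore $\zeta$ and $\zeta^2$. The holomorphic Lefschetz formula \cite{AB} gives
\[
\sum_i(-1)^i\operatorname{tr}\big(\gamma^*\mid H^i(S,\omega_S)\big)=\frac{18}{(1-\zeta)(1-\zeta^2)}=6,
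\]
and the same holds for $\gamma^2$. For $j=1,2$, the $\zeta^j$-eigenspace of $H^\bullet(S,\omega_S)$ thus has Euler characteristic $(6+6\zeta+6\zeta^2)/3=0$.

Since $\sigma$ has connected fibers, relative duality gives $R^1\sigma_*\omega_S\cong\omega_E$, with trivial action of $\gamma$. The Leray spectral sequence now shows that $\chi(E,\mathcal F_j)=0$ for $j=1,2$. As $E$ has genus one, $\deg\mathcal F_j=0$.
\end{proof}

\subsection{The non-invariant forms on $S$}\label{sec:forms}
Let $(t_i,y_i)$ be the coordinates on the $i$-th factor of $C^3$. The form
\[
\Omega=\frac{dt_1}{y_1}\wedge\frac{dt_2}{y_2}\wedge\frac{dt_3}{y_3}
\]
is $\gamma$-invariant. The canonical forms of $C^3$ are the products of $\Omega$ with the polynomials of degree at most one in each $t_i$. We restrict them to $S$ by the equivariant isomorphism $K_{C^3}|_S\cong K_S$.

For a general triple $(t_1,t_2,t_3)$, let $\mu$ be the M\"obius transformation with $\mu(\zeta^i)=t_i$ for $i=1,2,3$, and write it as
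\[
\mu(z)=\frac{u_2wz+u_1}{wz+1}.
\]
Then $\C(t_1,t_2,t_3)=\C(u_1,u_2,w)$. The permutation $\gamma$ replaces $\mu(z)$ by $\mu(\zeta z)$, so $\gamma^*$ fixes $u_1$ and $u_2$ and multiplies $w$ by $\zeta$. The transposition of the first two factors replaces $\mu(z)$ by $\mu(1/z)$, so it exchanges $u_1$ and $u_2$.

Put $\kappa=(u_2-u_1)w/(1+w^3)$. For $\{i,j,k\}=\{1,2,3\}$, substituting $t_i=\mu(\zeta^i)$ gives
\begin{equation}\label{eq:mobius}
(t_i-t_j)\cdot(t_k,\,1)=(\zeta^i-\zeta^j)\,\kappa\cdot(u_2w\zeta^k+u_1,\ w\zeta^k+1).
\end{equation}
The entries on the left have degree at most one in each variable. Letting $k$ vary, we see that
\[
U_1=\kappa\,\Omega\cdot\langle 1,u_1\rangle,\qquad U_2=\kappa w\,\Omega\cdot\langle 1,u_2\rangle
\]
are spaces of regular forms on $C^3$. The automorphism $\gamma^*$ acts on $U_j$ by $\zeta^j$.

\begin{proposition}\label{prop:trivial}
For $j=1,2$, restriction of forms defines an isomorphism $U_j\otimes\OO_E\to\mathcal F_j$.
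\end{proposition}
\begin{proof}
The general fiber $\Gamma$ of $C^3\to\Pic^3(C)$ is irreducible. So a rational function that is constant on general fibers is pulled back from $\Pic^3(C)$, and is symmetric in $p_1,p_2,p_3$. The function $u_j$ is not symmetric, and hence it is not constant on $\Gamma$. It follows that $U_j$ injects into $H^0(\Gamma,K_\Gamma)$. By Lemma \ref{lem:degzero}, the map in the statement is then a generically injective map between bundles of rank two and degree zero. Its determinant is a nonzero section of a line bundle of degree zero, so it vanishes nowhere.
\end{proof}

From now on $t_i$, $u_j$ and $w$ also denote the restrictions of these functions to $S$.

\begin{proposition}\label{prop:Sfield}
We have $\C(S)=\C(u_1,u_2,w)$. If an automorphism of $\C(S)$ over $\C$ fixes $u_1$ and $u_2$ and multiplies $w$ by a constant $\lambda$, then $\lambda^3=1$.
\end{proposition}
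\begin{proof}
The map $(t_1,t_2,t_3)\colon C^3\to(\PP^1)^3$ is the quotient by the group $\{\pm1\}^3$ generated by the three hyperelliptic involutions. If $(\epsilon_1,\epsilon_2,\epsilon_3)$ preserves $S$, then $\sum\epsilon_i\pi(p_i)=e$ on $S$. If the signs were not all equal, some $2\pi(p_i)$ would be constant on $S$, whereas $S$ surjects onto each factor. If they were all $-1$, we would have $2e=0$. So the stabilizer of $S$ is trivial, and $S$ maps birationally onto its image in $(\PP^1)^3$. As $e$ is general, this image meets the open set where the change of coordinates to $(u_1,u_2,w)$ is an isomorphism. This proves the first claim.

Since $K_S$ is ample, an automorphism as in the second claim comes from a biregular automorphism $g$ of $S$. We have $t_3=\mu(1)$, so $g^*t_3=\mu(\lambda)$. In particular, $\mu(\lambda)$ defines a morphism $S\to\PP^1$. We show that this is impossible when $\lambda^3\neq 1$.

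For $z\in\C$, consider the pair of canonical forms
\[
v(z)=\kappa\,\Omega\cdot(u_2wz+u_1,\ wz+1),
\]
whose ratio is $\mu(z)$. Let $\hat t_i\in\C^2\setminus\{0\}$ be homogeneous coordinates for $t_i$, and identify $\omega_{C^3}$ with the pullback of $\OO(1,1,1)$. By \eqref{eq:mobius}, the pair $v(\zeta^k)$ is a nonzero constant multiple of $\det(\hat t_i,\hat t_j)\,\hat t_k$.

Suppose that $\lambda^3\neq 1$ and that $v(\lambda)$ vanishes at a point where $t_i\neq t_j$. Since $v$ is affine linear in $z$, the pair $v(\lambda)$ is a combination of $v(\zeta^i)$ and $v(\zeta^j)$ with both coefficients nonzero. The vectors $\hat t_i$ and $\hat t_j$ are independent, so $\det(\hat t_j,\hat t_k)=\det(\hat t_i,\hat t_k)=0$. This gives $t_i=t_k=t_j$, a contradiction. Thus $v(\lambda)$ can vanish only on the curve $t_1=t_2=t_3$ of $C^3$, which meets $S$ in a finite set because $e$ is general.

The two entries of $v(\lambda)$ therefore cut out canonical divisors on $S$ with no common component. These divisors meet, because $K_S^2>0$. At a point of their intersection, $\mu(\lambda)$ is not a morphism.
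\end{proof}

\subsection{A $\Z_3^3$-cover of $\PP^1\times\PP^1$}\label{sec:T}
Let $x,y$ now be affine coordinates on $\PP^1\times\PP^1$. Choose distinct numbers $x_1,\dots,x_4$ and distinct numbers $y_1,\dots,y_4$, and put $\ell_i=x-x_i$ and $m_i=y-y_i$. For $(a,b,c)\in\F_3^3$, let $\alpha_i,\beta_i\in\{0,1,2\}$ be the representatives of
\[
\alpha=(c+a,\ c-a,\ b-c,\ -b-c),\qquad \beta=(a+b,\ -a-b,\ a-b,\ b-a),
\]
and let $z_{abc}$ be a cube root of $\prod_i\ell_i^{\alpha_i}m_i^{\beta_i}$. Define $T$ to be the normalization of $\PP^1\times\PP^1$ in the field generated by all the $z_{abc}$.

By Kummer theory, $T$ is an abelian cover of degree $27$. Its group is the space of linear forms $\phi$ in $(a,b,c)$, acting by $z_{abc}\mapsto\zeta^{\phi(a,b,c)}z_{abc}$. We let $\gamma$ act on $T$ as the linear form $c$, and we write $V_j$ for the $\zeta^j$-eigenspace of $\gamma^*$ on $H^0(T,K_T)$.

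\begin{proposition}\label{prop:T}
The surface $T$ is canonically polarized with $K_T^2=24$, and $\gamma$ acts freely on it. Moreover,
\[
V_0=0,\qquad \dim V_1=\dim V_2=2,
\]
and the canonical map of $T$ is birational onto its image.
\end{proposition}
\begin{proof}
\emph{Step 1: smoothness.}
The sums $|\alpha|=\sum\alpha_i$ and $|\beta|=\sum\beta_i$ are divisible by three, so the cover is unramified along the two lines at infinity. The inertia groups of the lines $\ell_i=0$ and $m_j=0$ are generated by the linear forms $\alpha_i$ and $\beta_j$. Modulo $c$, the form $\alpha_i$ is $\pm a$ or $\pm b$, while $\beta_j$ is $\pm(a+b)$ or $\pm(a-b)$. Hence $\alpha_i$, $\beta_j$ and $c$ are linearly independent for all $i,j$. By Section \ref{sec:abelian}, $T$ is smooth and $\gamma$ acts freely. By the Hurwitz formula, $K_T$ is numerically the pullback of the class of bidegree $(\frac23,\frac23)$. So it is ample, and $K_T^2=27\cdot\frac89=24$.

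\emph{Step 2: the canonical forms.}
The eigenvectors of the Galois group on $H^0(T,K_T)$ are the forms $p(x,y)\,dx\wedge dy/z_{abc}$, where $p$ is a polynomial with
\[
\deg_x p\leq|\alpha|/3-2,\qquad \deg_y p\leq|\beta|/3-2 .
\]
Since $|\alpha|,|\beta|\leq 6$, there is one such form, up to scale, for each triple with $|\alpha|=|\beta|=6$, and none for the other triples. We have $|\beta|=6$ if and only if exactly one of $a,b$ is zero. If $b=0\neq a$, then $|\alpha|=6$ only for $c=1$. If $a=0\neq b$, then $|\alpha|=6$ only for $c=2$. This leaves four triples:
\[
\begin{array}{cccc}
\toprule
(a,b,c)&\alpha&\beta& z_{abc}^{-3}\prod_i\ell_i^2m_i^2\\
\midrule
(1,0,1)&(2,0,2,2)&(1,2,1,2)&\psi_0=\ell_2^2m_1m_3\\
(2,0,1)&(0,2,2,2)&(2,1,2,1)&\psi_1=\ell_1^2m_2m_4\\
(0,1,2)&(2,2,2,0)&(1,2,2,1)&\psi_2=\ell_4^2m_1m_4\\
(0,2,2)&(2,2,0,2)&(2,1,1,2)&\psi_3=\ell_3^2m_2m_3\\
\bottomrule
\end{array}
\]
Two of them have $c=1$ and two have $c=2$, which gives the dimensions of the $V_j$.

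\emph{Step 3: the map $\psi=(\psi_0:\psi_1:\psi_2:\psi_3)$ is birational onto its image.}
We view the $\psi_i$ as forms of bidegree $(2,2)$. At any point, at most one $\ell_i$ and at most one $m_j$ vanish. Each $\ell_i$ divides one of the four forms and each $m_j$ divides two. So the forms have no common zero, and $\psi\colon\PP^1\times\PP^1\to\PP^3$ is a finite morphism.

Let $P$ be a general point of the line $\ell_1=0$. Then $\psi_1$ is the only one of the four forms that vanishes at $P$. Since $m_2$ divides $\psi_3$ and $m_4$ divides $\psi_2$, every point with the same image as $P$ lies on $\ell_1=0$. This line is embedded by $\psi$, because $m_1m_3$, $m_1m_4$ and $m_2m_3$ are linearly independent. So $P$ is the only point of its fiber. The Jacobian determinant of $\big(\log(\psi_0/\psi_2),\log(\psi_0/\psi_3)\big)$ is
\[
2\Big(\frac1{\ell_2}-\frac1{\ell_4}\Big)\Big(\frac1{m_1}-\frac1{m_2}\Big)-2\Big(\frac1{\ell_2}-\frac1{\ell_3}\Big)\Big(\frac1{m_3}-\frac1{m_4}\Big).
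\]
Its restriction to $\ell_1=0$ has a pole at $y=y_1$, so it is nonzero at the general point $P$. Thus the fiber of $\psi$ through $P$ is one reduced point. By Nakayama's lemma, $\psi$ is a closed immersion over a neighborhood of $\psi(P)$.

\emph{Step 4: conclusion.}
The ratios $\psi_i/\psi_j$ are cubes of elements of $F(T)$, so $F(T)\supset\C(x,y)$ by Step 3. The differences of the four triples in the table span $\F_3^3$. Hence no nontrivial element of the Galois group fixes $F(T)$, and $F(T)=\C(T)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}}\label{sec:proofA}
Let $E_d\to E$ be a connected \'etale $\Z_d$-cover and put $S_d=S\times_EE_d$. This surface is connected, because $\sigma$ has connected fibers, and $\gamma$ acts on it over $E_d$. By Lemma \ref{lem:product} and Proposition \ref{prop:T},
\[
X_d=(S_d\times T)/\langle\gamma\rangle
\]
is a canonically polarized fourfold. It is an \'etale $\Z_d$-cover of $X_1$, and
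\[
K_{X_d}^4=\tfrac13\tbinom42\cdot 48d\cdot 24=2304\,d .
\]
By flat base change and Proposition \ref{prop:trivial}, the $\zeta^j$-eigenspace of $H^0(S_d,K_{S_d})$ is $H^0(E_d,U_j\otimes\OO_{E_d})=U_j$ for $j=1,2$. Since $V_0=0$, Lemma \ref{lem:product} gives
\begin{equation}\label{eq:forms}
H^0(X_d,K_{X_d})=(U_1\otimes V_2)\oplus(U_2\otimes V_1).
\end{equation}
So $p_g(X_d)=8$ and $F(X_d)=F(X_1)$ for all $d$.

It remains to prove that $F(X_1)=\C(X_1)$. Write $V_2=s\cdot\langle1,v_2\rangle$ and $V_1=sw'\cdot\langle1,v_1\rangle$, where $s\in V_2$ and $v_1,v_2,w'\in\C(T)$. Put $k=\C(u_1,u_2)\subset\C(S)$ and $k'=\C(v_1,v_2)\subset\C(T)$. By \eqref{eq:forms},
\[
F(X_1)=kk'(ww').
\]
Propositions \ref{prop:Sfield} and \ref{prop:T} give $\C(S)=k(w)$ and $\C(T)=k'(w')$. The surfaces $S$ and $T$ are not ruled, so $w$ is algebraic over $k$ and $w'$ is algebraic over $k'$. Lemma \ref{lem:fields} and Proposition \ref{prop:Sfield} now give $[\C(S\times T):F(X_1)]\leq 3$. Since $[\C(S\times T):\C(X_1)]=3$, we conclude that $F(X_1)=\C(X_1)$. Therefore $\deg\varphi_{X_d}=d$.

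For $n>4$, take the product of $X_d$ with $n-4$ non-hyperelliptic curves of genus three. Its canonical map is the product of $\varphi_{X_d}$ with embeddings, followed by a Segre embedding, so it has degree $d$. \qed

\section{Smooth $\Z_2^5$-covers and regular fourfolds}\label{sec:covers}

In this section we construct the covers used for Theorems \ref{thm:regular} and \ref{thm:fibers}. Their base contains a surface with two elliptic fibrations. The volume of the cover is proportional to the intersection number of the two fibers, while each eigenspace of canonical forms involves only one of the fibrations.

\subsection{The building data}\label{sec:data}
Let $A$ be a smooth projective surface with $\omega_A\cong\OO_A$. Suppose that $\pi_i\colon A\to C_i$, for $i=1,2$, are morphisms onto smooth curves with connected fibers, and that $(\pi_1,\pi_2)\colon A\to C_1\times C_2$ is finite of degree $N$. We choose:
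\begin{enumerate}
\item line bundles $M_i$ of degree $b_i\geq1$ on $C_i$, and sections $\beta_i\in H^0(C_i,M_i^2)$ such that the divisors $B_i=\pi_i^*\dv(\beta_i)$ are smooth and meet transversally;
\item line bundles $\tau_1,\tau_2,\tau_3$ on $A$ with $\tau_j^2\cong\OO_A$;
\item five distinct points on $\PP^1$, divided into a pair $P_0$ and three points $P_j=\dv(\ell_j)$;
\item six distinct points on a second $\PP^1$, divided into three pairs $Q_j=\dv(q_j)$.
\end{enumerate}
General sections $\beta_i$ satisfy (1) whenever each $|M_i^2|$ is base point free. We use the same letters for the pullbacks of these divisors to $Y=A\times\PP^1\times\PP^1$.

Let $G=\Z_2^5$ have basis $e_1,e_2,e_3,h_1,h_2$, and let $\chi_1,\chi_2,\chi_3,\eta_1,\eta_2$ be the dual basis of $G^*$. For $\{j,k,l\}=\{1,2,3\}$ and $i=1,2$, put
\[
D_{h_i}=B_i,\qquad D_{e_1+e_2+e_3}=P_0,\qquad D_{e_k+e_l}=P_j,\qquad D_{e_j+h_1+h_2}=Q_j,
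\]
and let all other $D_g$ be zero. Then $D_{\chi_j}=P_0+P_k+P_l+Q_j$ and $D_{\eta_i}=B_i+Q_1+Q_2+Q_3$. We may therefore take
\[
L_{\chi_j}=\tau_j\boxtimes\OO(2,1),\qquad L_{\eta_i}=\pi_i^*M_i\boxtimes\OO(0,3).
\]
The elements $g$ with $D_g\neq0$ generate $G$. Let $f\colon X\to Y$ be the resulting connected $G$-cover.

\subsection{Calculating the canonical forms}

\begin{proposition}\label{prop:cover}
The fourfold $X$ is canonically polarized with $K_X^4=384\,Nb_1b_2$, and
\[
H^0(X,K_X)=\bigoplus_{i=1}^2\bigoplus_{j=1}^3H_{ij},\qquad H_{ij}=H^0(A,\pi_i^*M_i\otimes\tau_j),
\]
where $G$ acts on $H_{ij}$ through $\eta_i\chi_j$. If the forms $s$ and $s'$ correspond to nonzero $\theta\in H_{ij}$ and $\theta'\in H_{i'j'}$, then up to a nonzero constant
\begin{equation}\label{eq:squares}
\Big(\frac{s}{s'}\Big)^2=\frac{\theta^2/\beta_i}{\theta'^2/\beta_{i'}}\cdot\frac{\ell_jq_j}{\ell_{j'}q_{j'}} .
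\end{equation}
Moreover, $\rho=(\ell_1q_1:\ell_2q_2:\ell_3q_3)\colon\PP^1\times\PP^1\to\PP^2$ is a finite morphism of degree four.
\end{proposition}
\begin{proof}
The branch divisor has simple normal crossings. A point of $Y$ lies on at most one of the $P_j$ and at most one of the $Q_j$, and possibly on $B_1$ and $B_2$. Modulo $\langle h_1,h_2\rangle$, the element attached to a $Q_j$ is a basis vector, and the element attached to a $P_j$ is a sum of two or three basis vectors. So the inertia elements at each point are linearly independent, and $X$ is smooth. By \eqref{eq:canonical}, $2K_X$ is the pullback of the ample line bundle $(\pi_1^*M_1^2\otimes\pi_2^*M_2^2)\boxtimes\OO(1,2)$. Hence $K_X$ is ample and $16K_X^4=32\cdot6\cdot 8Nb_1b_2\cdot4$.

Consider a character $\chi=\prod_{i\in I}\eta_i\prod_{j\in J}\chi_j$. For $H^0(Y,\omega_Y\otimes L_\chi)$ to be nonzero, $D_\chi$ must have degree at least four on each copy of $\PP^1$. Its degree on the first copy is $0,4,2,2$ for $|J|=0,1,2,3$ respectively. So we need $J=\{j\}$. The part of $D_\chi$ on the second copy is then $Q_j$ if $|I|$ is even, and $Q_k+Q_l$ if $|I|=1$. So we need $\chi=\eta_i\chi_j$. For this character, \eqref{eq:relations} gives
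\[
L_\chi=L_{\eta_i}\otimes L_{\chi_j}(-Q_j)=(\pi_i^*M_i\otimes\tau_j)\boxtimes\OO(2,2),
\]
and the decomposition of $H^0(X,K_X)$ follows from \eqref{eq:canonical}. We also have $D-D_\chi=B_{3-i}+P_j+Q_j$. By \eqref{eq:divisor}, the two sides of \eqref{eq:squares} have the same divisor.

Finally, at most one $\ell_j$ and at most one $q_j$ vanish at a given point. So $\rho$ is a morphism with $\rho^*\OO(1)=\OO(1,2)$, and it is finite of degree four.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regular}}
Every even lattice of signature $(1,1)$ is the Picard lattice of a projective K3 surface \cite[Cor.~2.9]{Mo}. Choose a K3 surface $A$ with
\[
\Pic(A)=\Z F_1\oplus\Z F_2,\qquad F_1^2=F_2^2=0,\qquad F_1\cdot F_2=N,
\]
with signs chosen so that $F_1+F_2$ lies in the positive cone. As $N\geq2$, there is no class of square $-2$. Hence $F_1$ and $F_2$ are nef and $F_1+F_2$ is ample. A primitive nef class of square zero on a K3 surface is the fiber class of an elliptic fibration \cite[Ch.~2, Prop.~3.10]{Hu}. We obtain fibrations $\pi_i\colon A\to C_i=\PP^1$ as in Section \ref{sec:data}. Take $\tau_j=\OO_A$, and choose $b_1,b_2\geq1$ with $b_1+b_2+2=b$. Then $H_{ij}=H^0(C_i,\OO(b_i))$, so $p_g(X)=3b$.

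Next we compute the degree. Ratios of forms in a single $H_{ij}$ generate $\C(C_i)$. In affine coordinates, \eqref{eq:squares} shows that
\[
F(X)=\C(C_1\times C_2)\Big(\sqrt{\beta_1/\beta_2},\ \sqrt{\ell_2q_2/\ell_1q_1},\ \sqrt{\ell_3q_3/\ell_1q_1}\Big).
\]
This field contains $F_0=\C(C_1\times C_2\times\PP^2)$, embedded in $\C(Y)$ by $(\pi_1,\pi_2,\rho)$. The three square roots have their squares in $F_0$, and they belong to the independent characters $\eta_1\eta_2$, $\chi_1\chi_2$ and $\chi_1\chi_3$. Hence $[F(X):F_0]=8$. Since $[\C(X):F_0]=32\cdot4N$, we get $\deg\varphi_X=16N$.

Finally, $q(X)=\sum_\chi h^1(Y,L_\chi^{-1})$. Each $L_\chi$ is an exterior product of three effective line bundles. If at least two of them are nontrivial, then $h^1(L_\chi^{-1})=0$ by the K\"unneth formula. In the notation of the last proof, the factor on $A$ is trivial only if $I=\emptyset$, and the factor on the first $\PP^1$ is trivial only if $J=\emptyset$. The factor on the second $\PP^1$ is trivial only if $J=\emptyset$ and $|I|$ is even, or $|J|=3$ and $|I|=1$. So only $\chi=1$ and $\chi=\eta_1\eta_2$ remain. For the first we have $h^1(\OO_Y)=0$. For the second, $L_\chi$ is the pullback of an ample line bundle on $A$, and Kodaira vanishing applies. Thus $q(X)=0$. \qed

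\section{Canonical maps onto projective spaces}\label{sec:fibers}

We now apply Proposition \ref{prop:cover} to abelian surfaces, where the torsion bundles $\tau_j$ let us choose which summands $H_{ij}$ survive. We first construct fourfolds and then raise the dimension.

\subsection{Covers over abelian surfaces}\label{sec:abeliancase}
Fix elliptic curves $C_1,C_2$, line bundles $M_i$ of degree $b_i$ on them, and sections $\beta_i\in H^0(C_i,M_i^2)$ with simple zeros. For odd $N$, choose $\xi_i\in\Pic^0(C_i)$ of order exactly $N$. Let $A_N\to A_1=C_1\times C_2$ be the cyclic \'etale cover of degree $N$ defined by $\xi_1\boxtimes\xi_2$. Both projections $A_N\to C_i$ have connected fibers. Let $\tau_j$ be the pullback of $\tau_{1j}\boxtimes\tau_{2j}$, where $\tau_{ij}\in\Pic^0(C_i)[2]$.

Section \ref{sec:data} gives a fourfold, which we denote by $X(N)$. It is the pullback of $X(1)$ along $A_N\to A_1$. We have
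\[
H_{1j}=\bigoplus_{a=0}^{N-1}H^0(C_1,M_1\otimes\tau_{1j}\otimes\xi_1^a)\otimes H^0(C_2,\tau_{2j}\otimes\xi_2^a),
\]
and symmetrically for $H_{2j}$. As $N$ is odd, only $a=0$ can contribute. So $\dim H_{ij}=b_i$ if $\tau_{3-i,j}$ is trivial, and $H_{ij}=0$ otherwise. The set of nonzero summands can therefore be prescribed freely, independently of $N$. For $k_0\in\{1,2,3,4\}$ we make the following choices, which give $p_g(X(N))=k_0+1$:
\[
\begin{array}{ccl}
\toprule
k_0&(b_1,b_2)&\text{nonzero summands}\\
\midrule
1&(1,1)&H_{11},\ H_{21}\\
2&(1,1)&H_{11},\ H_{21},\ H_{22}\\
3&(1,1)&H_{11},\ H_{21},\ H_{22},\ H_{23}\\
4&(2,1)&H_{11},\ H_{21},\ H_{22},\ H_{23}\\
\bottomrule
\end{array}
\]
Fix nonzero $\theta_i\in H_{i1}=H^0(C_i,M_i)$ for $i=1,2$. The function $r_i=\theta_i^2/\beta_i$ on $C_i$ is not constant, because $\beta_i$ has simple zeros. Put $r=r_1/r_2\in\C(A_1)$.

\begin{lemma}\label{lem:four}
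The field $F=F(X(N))$ contains $r$ and has transcendence degree $k_0$. If $k_0\leq3$, then $\C(A_N)$ is not algebraic over $F$. The group $G$ contains an element $g_-$ that acts as $-1$ on $H^0(K_{X(N)})$, and an element $g_+$ whose invariant subspace has dimension one.
\end{lemma}
\begin{proof}
Let $s_0$ be the form attached to $\theta_1$, and let $s_j$ span $H_{2j}$ when this space is nonzero. By \eqref{eq:squares}, $(s_0/s_1)^2$ is a constant multiple of $r$. For $j\geq2$, the function $(s_j/s_1)^2$ is the product of $\ell_jq_j/\ell_1q_1$ with a nonzero element of $\C(A_N)$. Since $\rho$ is dominant, the ratios $s_j/s_1$ with $j\geq2$ are algebraically independent over $\C(A_N)$.

If $k_0\leq3$, it follows that $F$ has transcendence degree $1+(k_0-1)$, while $F\cdot\C(A_N)$ has transcendence degree $2+(k_0-1)$. If $k_0=4$, then $F$ also contains a nonconstant function on $C_1$, namely a ratio of two forms in $H_{11}$. Together with $r$, it forms a transcendence basis of $\C(A_N)$. So $F$ has transcendence degree four.

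The characters $\eta_1\chi_1$, $\eta_2\chi_1$, $\eta_2\chi_2$ and $\eta_2\chi_3$ are independent, so $G$ realizes every choice of signs on the nonzero summands. For $g_+$ we take the sign $+1$ on $H_{21}$ only.
\end{proof}

\subsection{Raising the dimension}
Let $Z\to\PP^1$ be the cover with group $\langle e_1,e_2,e_3\rangle\cong\Z_2^3$ and branch data $D_{e_1+e_2+e_3}=P_0$ and $D_{e_k+e_l}=P_j$. The count of degrees in the proof of Proposition \ref{prop:cover} shows that $H^0(Z,K_Z)$ has a basis $\omega_1,\omega_2,\omega_3$, where $\omega_j$ has character $\chi_j$. In particular $Z$ has genus three. The involution $e_3$ acts freely on $Z$, fixes $\omega_1$ and $\omega_2$, and negates $\omega_3$.

\begin{lemma}\label{lem:raise}
Let $W$ be canonically polarized with $p_g(W)\geq2$.
\begin{enumerate}
\item Suppose that an involution $g_-$ of $W$ acts as $-1$ on $H^0(K_W)$. Then $W^-=(W\times Z)/\langle(g_-,e_3)\rangle$ is canonically polarized, $p_g(W^-)=p_g(W)$, and $F(W^-)=F(W)$. Every involution of $W$ that commutes with $g_-$ induces one of $W^-$, with the same action on canonical forms.
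\item Suppose that an involution $g_+$ of $W$ has a one-dimensional invariant subspace in $H^0(K_W)$. Then $W^+=(W\times Z)/\langle(g_+,e_3)\rangle$ is canonically polarized, $p_g(W^+)=p_g(W)+1$, and $F(W)\cdot\C(Z)$ is a finite extension of $F(W^+)$. Moreover, $W^+$ has an involution with a one-dimensional invariant subspace in $H^0(K_{W^+})$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:product}. In the first case it gives $H^0(K_{W^-})=H^0(K_W)\otimes\omega_3$, and all the claims follow.

In the second case, let $s$ span the invariant forms of $W$, and let $s_1,\dots,s_m$ be a basis of the anti-invariant ones. Then $H^0(K_{W^+})$ has the basis
\[
s\omega_1,\quad s\omega_2,\quad s_1\omega_3,\ \dots,\ s_m\omega_3 .
\]
So $F(W^+)$ contains the nonconstant function $\omega_2/\omega_1$ on $Z$, and $F(W^+)\cdot\C(Z)=F(W)\cdot\C(Z)$. This gives the claim about fields. The involution of $W^+$ induced by $e_2+e_3$ on $Z$ fixes $s\omega_1$ and negates the other basis vectors.
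\end{proof}

\subsection{Proof of Theorem \ref{thm:fibers}}
Put $k_0=4$ if $k=n$, and $k_0=\min(k,3)$ if $k<n$. Then $0\leq k-k_0\leq n-4$. Start from $X(N)$ and the commuting involutions $g_\pm$ of Lemma \ref{lem:four}. Apply the first construction of Lemma \ref{lem:raise} exactly $n-4-(k-k_0)$ times, and then apply the second one $k-k_0$ times. We obtain a canonically polarized $n$-fold $W_N$ with $p_g(W_N)=k+1$. The field $F(X(N))\cdot\C(Z^{k-k_0})$ is a finite extension of $F(W_N)$. So $F(W_N)$ has transcendence degree $k$, and $\varphi_{W_N}$ is a dominant map to $\PP^k$.

All the involutions that we used act over $A_N$. Hence $W_N$ maps onto $A_N$, and $W_N=W_1\times_{A_1}A_N$ is an \'etale cover of $W_1$ of degree $N$. As $p_g(W_N)=p_g(W_1)$, the map $\varphi_{W_N}$ factors through this cover. This proves (i).

Now let $k<n$, and let $\Phi$ be as in (ii). We bound $p_g(\Phi)$ from below in three steps.

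\emph{Step 1: the image of $\Phi$ in $A_N$ is a curve.}
By Lemma \ref{lem:four}, the function $r$ is algebraic over $F(W_N)$, so it is constant on $\Phi$. On the other hand, $\C(A_N)$ is not algebraic over $F(X(N))$. The field $\C(Z^{k-k_0})$ is algebraically independent of $\C(X(N))$, so $\C(A_N)$ is not algebraic over $F(W_N)$ either. Thus $\Phi\to A_N$ is not constant, and its image is a curve. Let $\Gamma_N$ be the normalization of this curve, and let $\Gamma$ be the normalization of its image in $A_1$. That image is a component of a general level curve of $r$.

\emph{Step 2: the genus of $\Gamma_N$ grows linearly.}
We first show that $g(\Gamma)\geq2$. Otherwise the components of the general level curves of $r$ are translates of elliptic subgroups of $A_1$. There are countably many such subgroups, so $r$ is constant on the general translate of one of them. Then $r$ is pulled back from the quotient elliptic curve, and it defines a morphism $A_1\to\PP^1$. But $r=r_1/r_2$ is indeterminate at any point where $r_1$ and $r_2$ both vanish.

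It follows that the image of $\Gamma$ generates $A_1$. So the image of $H_1(\Gamma,\Z)$ in $H_1(A_1,\Z)$ has finite index $c$. This index depends only on $r$, because by Stein factorization the components of the general level curves form one irreducible family. The \'etale Galois cover $\Gamma\times_{A_1}A_N\to\Gamma$ has at most $c$ connected components, and $\Gamma_N$ is one of them. Hence
\[
g(\Gamma_N)-1\geq\frac Nc\,\big(g(\Gamma)-1\big)\geq\frac Nc .
\]

\emph{Step 3: the geometric genus of $\Phi$.}
After resolving the indeterminacy of $\varphi_{W_N}$, a nonzero canonical form restricts to a nonzero canonical form on $\Phi$. So $p_g(\Phi)>0$. Let $u\colon\Phi\to B$ be the fibration in the Stein factorization of $\Phi\to\Gamma_N$. Then the vector bundle $u_*\omega_\Phi$ is nonzero, and $g(B)\geq g(\Gamma_N)$. By Fujita's theorem \cite{Fu}, $\deg u_*\omega_{\Phi/B}\geq0$. The Riemann--Roch theorem now gives
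\[
p_g(\Phi)\geq\chi(B,u_*\omega_\Phi)=\deg u_*\omega_{\Phi/B}+\operatorname{rank}(u_*\omega_\Phi)\,\big(g(B)-1\big)\geq\frac Nc .
\]
This proves (ii). \qed

\begin{remark}\label{rem:base}
By \eqref{eq:mobius}, every canonical form of the fourfolds in Section \ref{sec:degree} vanishes over the points of $S$ with $t_1=t_2=t_3$. By \eqref{eq:divisor}, every canonical form of the covers in Section \ref{sec:covers} vanishes over $B_1\cap B_2$. So our results are consistent with the bounds of \cite{DG2} and \cite{GM}, which concern canonical maps that are morphisms. We do not know whether the canonical degree is bounded in dimension $n\geq4$ when $|K_X|$ is base point free, or when $X$ is simply connected.
\end{remark}

\begin{thebibliography}{CPT}

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes. II. Applications}, Ann. of Math. (2) \textbf{88} (1968), 451--491.

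\bibitem[AP]{AP} A. Albano and G. P. Pirola, \emph{Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. (4) \textbf{195} (2016), 1255--1268.

\bibitem[BC]{BC} I. Bauer and F. Catanese, \emph{Some new surfaces with $p_g=q=0$}, The Fano Conference, Univ. Torino, 2004, 123--142.

\bibitem[Be]{Be} A. Beauville, \emph{L'application canonique pour les surfaces de type g\'en\'eral}, Invent. Math. \textbf{55} (1979), 121--140.

\bibitem[Ca]{Ca} J.-X. Cai, \emph{Degree of the canonical map of a Gorenstein 3-fold of general type}, Proc. Amer. Math. Soc. \textbf{136} (2008), 1565--1574.

\bibitem[Ch]{Ch} M. Chen, \emph{Weak boundedness theorems for canonically fibered Gorenstein minimal 3-folds}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1291--1298.

\bibitem[CH]{CH} M. Chen and C. D. Hacon, \emph{On the geography of Gorenstein minimal 3-folds of general type}, Asian J. Math. \textbf{10} (2006), 757--763.

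\bibitem[CJ]{CJ} M. Chen and Z. Jiang, \emph{Unboundedness of fiber invariants of canonically fibred varieties of general type}, arXiv:1309.4327.

\bibitem[CPT]{CPT} C. Ciliberto, R. Pardini and F. Tovena, \emph{Prym varieties and the canonical map of surfaces of general type}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 905--938.

\bibitem[DG1]{DG1} R. Du and Y. Gao, \emph{On the canonical degrees of Gorenstein threefolds of general type}, Geom. Dedicata \textbf{185} (2016), 123--130.

\bibitem[DG2]{DG2} R. Du and Y. Gao, \emph{On abelian canonical $n$-folds of general type}, arXiv:1612.05352.

\bibitem[DH]{DH} J. Du and Y. Hu, \emph{On the canonical degree of a Gorenstein minimal threefold of general type}, arXiv:2606.31170.

\bibitem[EL]{EL} L. Ein and R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

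\bibitem[FG]{FG} D. Frapporti and C. Gleissner, \emph{A family of threefolds of general type with canonical map of high degree}, arXiv:1902.03133.

\bibitem[Fu]{Fu} T. Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan \textbf{30} (1978), 779--794.

\bibitem[GM]{GM} P. Gallardo and J. Mukherjee, \emph{Geography and deformations of $\Z_2^s$-covers of general type over weighted projective threefolds}, arXiv:2605.05665.

\bibitem[Ha]{Ha} C. D. Hacon, \emph{On the degree of the canonical maps of 3-folds}, Proc. Japan Acad. Ser. A \textbf{80} (2004), 166--167.

\bibitem[Hu]{Hu} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Mo]{Mo} D. R. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. \textbf{75} (1984), 105--121.

\bibitem[MP]{MP} M. Mendes Lopes and R. Pardini, \emph{On the degree of the canonical map of a surface of general type}, arXiv:2103.01912.

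\bibitem[Pa]{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. \textbf{417} (1991), 191--213.

\bibitem[Ri]{Ri} J. F. X. Ries, \emph{The Prym variety for a cyclic unramified cover of a hyperelliptic Riemann surface}, J. Reine Angew. Math. \textbf{340} (1983), 59--69.

\bibitem[Wa]{Wa} P. Wang, \emph{On pluricanonical boundedness of varieties of general type}, arXiv:2508.21459.

\bibitem[Xi]{Xi} G. Xiao, \emph{Algebraic surfaces with high canonical degree}, Math. Ann. \textbf{274} (1986), 473--483.

\end{thebibliography}
\end{document}
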